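\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}
\newtheorem*{thmc*}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calT}{\mathcal T}
\newcommand{\defi}{\textsf}
\def\phi{\varphi}

\begin{document}

\title{A sharp bound for the arithmetic dimension of triangle groups}
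\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the arithmetic dimension of a hyperbolic triangle group is at least one fifth of the degree of its invariant trace field; the constant is best possible. We show that there are asymptotically $Cr\log^6 r$ triangle groups of arithmetic dimension at most $r$, and we list them all using $O(r\log^{15} r)$ bit operations, in place of the $O(r^{14}\log^{21}r)$ of Nugent and Voight. We also disprove their conjecture that every positive integer is an arithmetic dimension: almost no odd integer is.
\end{abstract}

\maketitle

Repeated reflection in the sides of a triangle is one of the oldest ways to construct a Fuchsian group. Call a triple $a\le b\le c$ of elements of $\Z_{\ge2}\cup\{\infty\}$ \defi{hyperbolic} if $1/a+1/b+1/c<1$. The triangle with angles $\pi/a,\pi/b,\pi/c$ then tiles the hyperbolic plane, and the even words in the three reflections form the \defi{triangle group} $\Delta(a,b,c)$. Attached to this group are its invariant trace field $E$, which is totally real, and a quaternion algebra over $E$. The \defi{arithmetic dimension} $\adim(a,b,c)$ counts the real places where this algebra splits. Geometrically, it counts the Galois conjugates of the triangle that remain hyperbolic. We write $\calT(r)$ for the set of hyperbolic triples of arithmetic dimension $r$.

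Takeuchi \cite{Takeuchi} found the $85$ elements of $\calT(1)$. Nugent and Voight \cite{NV} proved that every $\calT(r)$ is finite and can be computed in $O(r^{14}\log^{21}r)$ bit operations. They left open the growth rate of $\#\calT(r)$, and they conjectured that $\calT(r)$ is never empty. Finiteness was later reproved in a wider setting in \cite{BCDT}. The work closest to ours is that of McMullen \cite{McMullen}, who studied the proportion $\rho$ of spherical conjugates of an arbitrary triangle with angles in $\Q\pi$. He showed by equidistribution that $0$ and $1$ are isolated among the values of $\rho$, so that $[E:\Q]/\adim(a,b,c)$ is bounded by an unspecified constant, and he suggested that the gaps end at $1/12$ and $4/5$ \cite{McMullenTalk}. At the lower end, Calegari and Chen \cite{CC} determined the cocompact triangle groups with $\rho=0$, and the preprint \cite{Gaps} shows that the others have $\rho\ge 1/12$.

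Our first result settles the upper end, which is the one that governs $\calT(r)$.

\begin{thma*}
Every hyperbolic triple satisfies $[E:\Q]\le 5\adim(a,b,c)$. Equality holds for $(2,3,11)$.
\end{thma*}

In fact we prove that $\rho\le 4/5$ or $\rho=1$ for every rational triangle (Theorem \ref{thm:gap}). The proof uses no machine computation. Our main result is then the following.

\begin{thmb*}
There is an explicit algorithm which, given $r\ge2$, lists all of the sets $\calT(1),\dots,\calT(r)$ in $O(r\log^{15}r)$ bit operations. This is optimal up to a power of $\log r$, because
\[ \sum_{j\le r}\#\calT(j)\sim Cr\log^6 r,\qquad
C=\frac1{5760}\prod_{p>2}\Bigl(1-\frac1p\Bigr)^3\Bigl(1+\frac3p+\frac4{p^2}-\frac3{p^3}+\frac1{p^4}\Bigr). \]
\end{thmb*}

Remark \ref{rmk:single} discusses optimality for a single set $\calT(r)$. Although these sets are large on average, the conjecture of Nugent and Voight is false.

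\begin{thmc*}
As $r\to\infty$, we have
\[ \sum_{j\le r,\ j\text{ odd}}\#\calT(j)=O\Bigl(\frac{r(\log\log r)^5}{\log r}\Bigr). \]
In particular, $\calT(j)$ is empty for all odd $j$ outside a set of density zero.
\end{thmc*}

We do not exhibit a particular $j$ with $\calT(j)$ empty, and the conjecture remains open for even $j$.

To prove Theorem A, we split a Galois orbit into cosets of one small cyclic group, possibly with a point removed from each. (Conjugating at one prime at a time is also a basic device in \cite{CC}.) The total area of the hyperbolic triangles in a coset can be computed exactly, and in the delicate cases a distribution relation makes up for the missing point. Sections 1--3 contain the preparations and section 4 the proof. The algorithm, in section 5, evaluates the arithmetic dimension with Dedekind sums. The counting results are proved in section 6, where Theorem C comes from Hilbert reciprocity.

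\section{Background and notation}

In this section, we fix notation and compute some averages on the circle.

Put $\zeta_s=e^{2\pi i/s}$ and $\lambda_s=2\cos(2\pi/s)$, with $\lambda_\infty=2$. For a hyperbolic triple, let $m$ be the least common multiple of its finite entries. Then
\[ E=\Q(\lambda_a,\lambda_b,\lambda_c,\lambda_{2a}\lambda_{2b}\lambda_{2c})\subseteq\Q(\zeta_{2m}), \]
and we write $d=[E:\Q]$. By \cite[\S1]{NV}, $\adim(a,b,c)$ is the number of embeddings $E\hookrightarrow\R$ under which the nonzero element
\[ \beta=2+\lambda_a+\lambda_b+\lambda_c+\lambda_{2a}\lambda_{2b}\lambda_{2c} \]
is positive. If $c=\infty$, then $\beta=(\lambda_{2a}+\lambda_{2b})^2$ and so $\adim(a,b,c)=d$.

For $x\in\R/\Z$, let $\{x\}\in[0,1)$ be its fractional part and $\|x\|$ its distance to $0$. Put $\psi(x)=\{x\}-1/2$ for $x\ne0$, put $\psi(0)=0$, and put $B(x)=\{x\}(1-\{x\})$. The distribution relations for Bernoulli polynomials read
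\begin{equation}\label{eq:dist}
\sum_{j=0}^{q-1}\psi\Bigl(x+\frac jq\Bigr)=\psi(qx),\qquad
\sum_{j=0}^{q-1}B\Bigl(x+\frac jq\Bigr)=\frac{q^2-1}{6q}+\frac{B(qx)}q.
\end{equation}
We write $[\,\cdot\,]$ for the indicator of a condition. An integer is \defi{$p$-smooth} if it has no prime factor larger than $p$.

Let $u$ be an element of finite order $N$ in an abelian group. Its \defi{conjugates} are the elements $ku$ with $k\in(\Z/N\Z)^\times$. We write $\Av F(u)$ for the average of a function $F$ over the conjugates, and $\Pr$ for the corresponding probability. Replacing $N$ by a multiple does not change these averages. For $q\mid N$, let $S_q\le\langle u\rangle$ be the subgroup of order $q$.

\begin{lem}\label{lem:fibre}
Let $F$ be a real function on $\langle u\rangle$.
\begin{enumerate}
\item[(a)] If every prime factor of $N$ divides $N/q$, then $q\Av F(u)=\Av\sum_{t\in S_q}F(u+t)$.
\item[(b)] If $p$ is prime and $p\,\|\,N$, then $(p-1)\Av F(u)=\Av\bigl(\sum_{t\in S_p}F(u+t)-F(pu)\bigr)$.
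\end{enumerate}
\end{lem}

\begin{proof}
In (a), the conjugates form a union of cosets of $S_q$. In (b), a coset of $S_p$ that contains a conjugate of $u$ consists of $p-1$ conjugates of $u$ and one conjugate of $pu$, and each conjugate of $pu$ arises exactly once.
\end{proof}

For $x\in\R/\Z$ of order $n$, put $\nu_n=\Av\|x\|$ and $P_n=\Pr(\|x\|>1/3)$. Note that $\Av|\psi(x)|=1/2-\nu_n$ if $n\ge2$.

\begin{lem}\label{lem:nu}
For $n=2,3,5,6,10$ we have $\nu_n=\frac12,\frac13,\frac3{10},\frac16,\frac15$, and $\nu_n=\frac14$ if $4\mid n$. If $n\nmid6$, then $\frac15\le\nu_n\le\frac3{10}$. If moreover $n\nmid10$, and $n$ is $5$-smooth or divisible by $3$, then $\frac7{30}\le\nu_n\le\frac4{15}$.
\end{lem}

\begin{proof}
We have $\sum_{j\bmod n}\|j/n\|=n/4-[n\text{ odd}]/(4n)$. M\"obius inversion gives $\nu_n=(1-\gamma(n))/4$, where $\gamma$ is multiplicative with $\gamma(2)=-1$, with $\gamma(2^e)=0$ for $e\ge2$, and with $\gamma(p^e)=-p^{1-2e}$ for odd $p$. The two ranges correspond to $|\gamma(n)|\le1/5$ and $|\gamma(n)|\le1/15$.
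\end{proof}

\begin{lem}\label{lem:P}
Let $n\ne3$. Then $P_n=0$ or $P_n\ge1/5$. Moreover $P_n\le2/5$, except that $P_2=1$ and $P_n=1/2$ for $n\in\{5,8,12,20,30\}$.
\end{lem}

\begin{proof}
Let $\chi$ be the nontrivial character modulo $3$. The interval $[1/3,2/3]$ contains $(n-\chi(n))/3$ multiples of $1/n$, if its endpoints have weight $1/2$. M\"obius inversion gives $P_n=(1-\eta(n))/3$. Here $\eta$ is multiplicative, $\eta(3)=-1/2$, $\eta(p^e)=2(-1)^e/\phi(p^e)$ for $p\equiv2\pmod 3$, and $\eta$ vanishes at all other prime powers.

At $1,2,4,8,16,\dots$ the values of $\eta$ are $1,-2,1,-\frac12,\frac14,\dots$. The odd $n$ with $|\eta(n)|>1/10$ are $1,3,5,11,15,17$, with values $1,-\frac12,-\frac12,-\frac15,\frac14,-\frac18$. So $\eta(n)<-1/5$ only for $n=2$, where $\eta=-2$, and for $n=3,5,8,12,20,30$, where $\eta=-1/2$. Likewise $\eta(n)>2/5$ only for $n=1,4,6,10$, where $\eta=1$.
\end{proof}

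For $x,y\in\Q/\Z$, put $L(x,y)=\Av|\psi(x)+\psi(y)|$, the average being over the conjugates of the pair $(x,y)$. By Lemma \ref{lem:nu}, we always have $L(x,y)\le2/3$.

\begin{lem}\label{lem:L}
Suppose that $x+y$ does not have order $3$. Then $L(x,y)\le3/5$. If in addition $x$ and $y$ have $3$-smooth orders, then $L(x,y)\le8/15$.
\end{lem}

\begin{proof}
If neither element has order $6$, use the triangle inequality and Lemma \ref{lem:nu}. So let $x$ have order $6$ and $y$ order $n$. Then $\psi(kx)=\pm1/3$ according to the class of $k$ modulo $3$.

If $3\nmid n$, this sign is independent of $ky$, so $L=\Av\max(1/3,|\psi(y)|)\le1/2$. If $n=6$, then $y=-x$ and $L=0$. If $n=3$, then $L\le1/3+1/6$. For the other multiples of $3$, Lemma \ref{lem:nu} gives $L\le1/3+4/15=3/5$.

For the second bound, it remains to treat the cases $9\mid n$, $24\mid n$ and $n=12$. Apply Lemma \ref{lem:fibre}(a) with $q=3,4,2$ respectively; in each case $S_q$ is generated by $(0,1/q)$. The average over a coset has the form $\frac1q\sum_{j=0}^{q-1}|1/3+s-j/q|$ with $1/2-1/q<s\le1/2-1/n$. At most one of the quantities $1/3+s-j/q$ is negative, so this average is nondecreasing in $s$. Taking $s=\frac12,\frac12,\frac5{12}$ respectively bounds it by $\frac12,\frac{11}{24},\frac12$.
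\end{proof}

\section{Multiplicity}

We next compare $d$ with $\phi(2m)$. Let $H\le(\Z/2m\Z)^\times$ be the subgroup fixing $E$, so that $d=\phi(2m)/\#H$. This group is studied in detail in \cite[\S2]{NV}, but we need only the following.

For positive integers $a,b,c$ with least common multiple $m$, put $N(a,b,c)=m$ if $m$ is odd or if exactly two of $m/a,m/b,m/c$ are odd. Otherwise put $N(a,b,c)=2m$.

\begin{lem}\label{lem:mult}
We have $\#H\le16$, and $\#H$ can be computed in $O(\log^2 2m)$ bit operations. If $a,b,c$ are finite and share an odd prime factor, then $d=\phi(N(a,b,c))/2$.
\end{lem}

\begin{proof}
A unit $k$ fixes $\lambda_a,\lambda_b,\lambda_c$ if and only if $k\equiv\pm1\pmod s$ for every finite entry $s$. This leaves at most $8$ classes modulo $m$ and $16$ modulo $2m$, which the Chinese remainder theorem provides. Such a $k$ fixes $\lambda_{2s}$ if $k\equiv\pm1\pmod{2s}$ and negates it otherwise, so we can test whether $k\in H$.

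If the entries share an odd prime, the three signs agree, so $k\equiv\pm1\pmod m$. For odd $m$ this gives $H=\{\pm1\}$. For even $m$, the two further classes $\pm(1+m)$ multiply $\lambda_{2a}\lambda_{2b}\lambda_{2c}\ne0$ by $(-1)^{m/a+m/b+m/c}$. The formula follows.
\end{proof}

\section{Curvature and area}

In this section, we describe triangles by the four weights of Deligne and Mostow \cite{DM}. Let
\[ \T=\{u=(u_0,u_1,u_2,u_3)\in(\R/\Z)^4: u_0+u_1+u_2+u_3=0\}. \]
The \defi{angles} of $u$ are $\alpha_j=u_0+u_j$ for $j=1,2,3$. Permuting the coordinates permutes the angles up to sign. We call $u$ \defi{proper} if no coordinate is zero. In that case
\[ f(u)=\sum_i\psi(u_i)=\sum_i\{u_i\}-2 \]
lies in $\{0,\pm1\}$, and we call $u$ \defi{hyperbolic} if $f(u)=0$ and \defi{spherical} otherwise. Negation preserves both types. If we lift the $u_i$ to real numbers with sum zero, then
\begin{equation}\label{eq:sines}
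\prod_j(1-e^{2\pi iu_j})=16\prod_j\sin\pi u_j,
\end{equation}
and this is positive exactly when $u$ is hyperbolic. For $u$ of finite order, put
\[ \delta(u)=\Pr(u\text{ is hyperbolic}). \]

To a hyperbolic triple with finite entries we attach the hyperbolic point
\[ u(a,b,c)=\tfrac12\bigl(1-\tfrac1a-\tfrac1b-\tfrac1c,\ 1-\tfrac1a+\tfrac1b+\tfrac1c,\ 1+\tfrac1a-\tfrac1b+\tfrac1c,\ 1+\tfrac1a+\tfrac1b-\tfrac1c\bigr), \]
whose angles are $-1/a,-1/b,-1/c$.

\begin{lem}\label{lem:adim}
For $u=u(a,b,c)$, we have $\beta=\prod_j(1-e^{2\pi iu_j})$ and $\adim(a,b,c)=d\,\delta(u)$.
\end{lem}

\begin{proof}
The product expands to $2+\sum_j2\cos2\pi\alpha_j-\sum_j2\cos2\pi u_j$. The first sum is $\lambda_a+\lambda_b+\lambda_c$, and the second is $-\sum_{\pm,\pm}2\cos\pi(1/a\pm1/b\pm1/c)=-\lambda_{2a}\lambda_{2b}\lambda_{2c}$. So the image of $\beta$ under $\zeta_{2m}\mapsto\zeta_{2m}^k$ is positive exactly when $ku$ is hyperbolic.
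\end{proof}

Define the \defi{area} of $u$ by $\ar(u)=2\min_i\|u_i\|$ if $u$ is hyperbolic, and $\ar(u)=0$ otherwise. For $u(a,b,c)$ this is the area of the triangle divided by $\pi$. It also occurs as a Lyapunov exponent of a cyclic cover \cite[Theorem 2]{EKZ}, and the next identity is a pointwise form of the formula in \cite{FMZ} for the sum of those exponents.

\begin{lem}\label{lem:area}
For all $u\in\T$, we have $\ar(u)=\sum_{i=0}^3B(u_i)-\sum_{j=1}^3B(\alpha_j)$.
\end{lem}

\begin{proof}
Both sides are even and symmetric in the coordinates. If $u_0=0$, the two sums agree. If $\sum_i\{u_i\}=1$, both sums equal $\sum_{i\ne j}\{u_i\}\{u_j\}$.

If $u$ is hyperbolic, put $v_i=\{u_i\}-1/2$ and $w_j=v_0+v_j$. Then $\sum v_i=0$, so $\sum w_j^2=\sum v_i^2$. As $B(u_i)=1/4-v_i^2$ and $B(\alpha_j)=|w_j|-w_j^2$, the right side is $1-\sum|w_j|$. The eight numbers $\pm w_1\pm w_2\pm w_3$ are the $\pm2v_i$, so this equals $1-2\max|v_i|=\ar(u)$.
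\end{proof}

\begin{lem}\label{lem:ratio}
Let $S\le\T$ be a finite subgroup. If $u+S$ contains exactly $h\ge2$ hyperbolic points, then $\sum_{t\in S}\ar(u+t)\le2h/3$.
\end{lem}

\begin{proof}
Give $V=\{v\in\R^4:\sum v_i=0\}$ the norm $|v|=2\max|v_i|$. The map $V\to\T$, $v\mapsto(1/2+v_i)_i$, identifies the open unit ball with the set of hyperbolic points, and the area becomes $1-|v|$. The preimage of $u+S$ is a translate of a lattice. We must show that its $h$ points in the ball have mean norm at least $1/3$.

Let $\ell$ be the norm of a shortest nonzero lattice vector. If $\ell\ge2/3$, then $|v|+|v'|\ge2/3$ for any two of the points, which suffices. Otherwise, group the points into lines parallel to that vector. Let $v^1,\dots,v^n$ be the points on one line, in order. The next lattice point in either direction is outside the ball, so
\[ 1-|v^i|\le\ell\min(i,n+1-i). \]
Also $|v^i|+|v^{n+1-i}|\ge\ell\,|n+1-2i|$. If $n=1$, then $|v^1|\ge1-\ell>1/3$. If $n\ge2$, then
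\[ \sum_i(1-|v^i|)\le\ell\lfloor(n+1)^2/4\rfloor\le2\ell\lfloor n^2/4\rfloor\le2\sum_i|v^i|. \]
Thus the mean norm on each line is at least $1/3$.
\end{proof}

\section{Degree of triples of bounded dimension}

This section is devoted to the following theorem, which implies Theorem A.

\begin{thm}\label{thm:gap}
If $u\in\T$ has finite order, then $\delta(u)=0$ or $\delta(u)\ge1/5$.
\end{thm}

Call $u$ a \defi{counterexample} if $0<\delta(u)<1/5$. A counterexample is proper. None of its angles is zero, since a proper point $(x,-x,y,-y)$ has $\delta=1$. Its order $N$ satisfies $\phi(N)>10$, since hyperbolic conjugates come in pairs $\pm ku$. We first dispose of angles of order $3$ and $2$.

\begin{lem}\label{lem:three}
A counterexample has no angle of order $3$.
\end{lem}

\begin{proof}
Otherwise we may write $u=(y-\frac13,-y-\frac13,z+\frac13,-z+\frac13)$, where $y,z$ have orders $n,n'\ne3$. Let $J=(1/3,2/3)$. Then $\{u_0\}+\{u_1\}=4/3-[y\in J]$ and $\{u_2\}+\{u_3\}=2/3+[z\in J]$. Up to sign, $ku$ has the same shape with parameters $\pm(ky,kz)$. Hence
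\[ \delta(u)=\Pr\bigl([y\in J]=[z\in J]\bigr)\ge1-P_n-P_{n'}, \]
and we may assume $P_n>2/5$. We apply Lemma \ref{lem:P}. If $n=2$, then $\delta(u)=P_{n'}$, which is impossible. So $P_n=1/2$, and $M=\lcm(2,n)$ has $\phi(M)\in\{4,8\}$. If $n'\mid M$, then $4\delta(u)\in\Z$, which is also impossible.

So some prime $p$ has $\ord_pn'>\ord_pM$. The subgroup of order $p$ in $\langle(y,z)\rangle$ is then generated by $(0,1/p)$. Its cosets split the conjugates of $(y,z)$ into classes of size $p$ or $p-1$, and of size $2$ if $p=2$. On each class $y$ is constant, and at most $\lceil p/3\rceil$ members have $z\in J$. This is at most half of the class. Therefore $\delta(u)\ge\frac12\Pr(y\notin J)=1/4$, a contradiction.
\end{proof}

\begin{lem}\label{lem:two}
If a counterexample exists, then there is one with no angle of order $2$.
\end{lem}

\begin{proof}
We double a right triangle across a leg. Let $u=(x,\frac12-x,y,-\frac12-y)$ be a counterexample. By \eqref{eq:sines}, a conjugate $ku$ is hyperbolic if and only if $\sin2\pi kx\,\sin2\pi ky<0$.

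The other two angles are $x+y$ and $x-y+1/2$. Neither is $1/2$, since the two sines would then always agree. They do not both have order $4$, since then $8u=0$. Exchanging the last two coordinates if necessary, we may assume that $2(x-y)\ne1/2$. Now $u'=(2x,-2y,y-x,y-x)$ has angles $2(x-y)$, $x+y$, $x+y$. As $x\ne y$, formula \eqref{eq:sines} shows that $\delta(u')=\delta(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By the two lemmas, it suffices to prove that $\delta=\delta(u)\ge1/5$ when $u$ is proper of order $N$, with $\phi(N)>10$, and all its angles have order at least $4$.

We choose a prime $p$ as follows. If $N$ is not $3$-smooth, let $p$ be its largest prime factor. If $N$ is $3$-smooth and $9\mid N$, let $p=3$. Otherwise $\phi(N)>10$ forces $16\mid N$, and we let $p=2$. In particular, $p\,\|\,N$ can happen only for $p\ge5$.

Put $S=S_p$. A coordinate or angle is \defi{fixed} if it vanishes on $S$, and it \defi{moves} otherwise. It moves exactly when its order is divisible by the full power of $p$ in $N$. These notions are the same for all conjugates of $u$, so each pointwise estimate below applies to every conjugate. At least two coordinates move.

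Let $h=h(u)$ be the number of hyperbolic points in $u+S$. Lemma \ref{lem:fibre} gives
\begin{equation}\label{eq:h}
\delta=\frac{\Av h}{p}\quad\text{if }p^2\mid N,\qquad
\delta=\frac{\Av\bigl(h-[pu\text{ is hyperbolic}]\bigr)}{p-1}\quad\text{if }p\,\|\,N.
\end{equation}
Either way $\delta\ge(\min h-1)/(p-1)$. For odd $p$, an integer larger than $(p-1)/4$ is at least $(p+1)/4$. Hence
\begin{equation}\label{eq:eleven}
p\ge11\ \text{ and }\ \min h>\frac{p-1}4\quad\Longrightarrow\quad\delta\ge\frac{p-3}{4(p-1)}\ge\frac15.
\end{equation}

\subsubsection*{Case 1: two coordinates are fixed}
Say these are $u_0,u_1$, and let $\epsilon(u)$ be the sign of $\psi(u_0)+\psi(u_1)$. At a spherical point, $\epsilon(u)=f(u)$. Hence
\[ 1-\delta=\Av\epsilon(u)f(u)=L(u_0,u_1)+\Av\epsilon(u)\bigl(\psi(u_2)+\psi(u_3)\bigr). \]
Since $\epsilon$ is constant on $u+S$, Lemma \ref{lem:fibre} and \eqref{eq:dist} give
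\[ 1-\delta\le L(u_0,u_1)+\theta\,L(pu_2,pu_3), \]
where $\theta=1/p$ if $p^2\mid N$ and $\theta=2/(p-1)$ if $p\,\|\,N$.

Suppose $p\,\|\,N$. Then $p(u_2+u_3)$ has the same order as $u_0+u_1$, so Lemma \ref{lem:L} applies to both terms. For $p\ge7$ we get $1-\delta\le\frac35\cdot\frac43=\frac45$. For $p=5$, all four arguments have $3$-smooth order, and $1-\delta\le\frac8{15}\cdot\frac32=\frac45$.

Suppose $p^2\mid N$. For $p\ge5$ we get $1-\delta\le\frac35+\frac2{15}$, and for $p=3$ we get $1-\delta\le\frac8{15}+\frac29$. For $p=2$, the orders of $2u_2$ and $2u_3$ are divisible by $4$, so $L(2u_2,2u_3)\le1/2$ and $1-\delta\le\frac8{15}+\frac14$. All three bounds are less than $4/5$.

\subsubsection*{Case 2: exactly one coordinate is fixed}
Say it is $u_0$. Then $p$ is odd and all three angles move. Put $w=\|u_0\|>0$ and $j=\lfloor pw\rfloor\le(p-1)/2$. By Lemma \ref{lem:area} and \eqref{eq:dist},
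\[ \sum_{t\in S}\ar(u+t)=pB(w)+\frac{\ar(pu)-B(pw)}p\ge(p-1-2j)w+\frac{j(j+1)}p. \]
Each term on the left is at most $2w$, and $pw<j+1$. So $h\ge(p-1-j)/2$, with strict inequality if $j>0$. In particular $h>(p-1)/4$.

By \eqref{eq:eleven}, this settles $p\ge11$. By \eqref{eq:h}, it gives $\delta\ge1/3$ for $p=3$ and $\delta\ge1/4$ for $p=5$. For $p=7$, we have shown $h\ge3$ when $j\le2$. When $j=3$, the total area is at least $12/7$, so $h\ge2$, and then $h\ge3$ by Lemma \ref{lem:ratio}. Thus $\delta\ge1/3$.

\subsubsection*{Case 3: $p$ is odd, all coordinates move, and some angle is fixed}
Say $\alpha=u_0+u_1$ is fixed, of order $n\ge4$. Let $I(\alpha)$ be the open arc of length $\|\alpha\|$ joining $0$ to $\alpha$. If $\sum\{u_i\}=1$, then one of $\{u_0\}+\{u_1\}$ and $\{u_2\}+\{u_3\}$ is less than $1/2$. Applying this also to $-u$, we find that
\begin{equation}\label{eq:arcs}
u\text{ spherical}\quad\Longrightarrow\quad u_0\in I(\alpha)\ \text{ or }\ u_2\in I(-\alpha).
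\end{equation}

First suppose $p\,\|\,N$. Let $g$ be the integer nearest to $p\|\alpha\|$. We claim that
\[ \#\{j\bmod p: u_0+j/p\in I(\alpha)\}\le g+[pu_0\in I(p\alpha)]. \]
By symmetry we may take $0<\alpha<1/2$. The left side then counts the points of $pu_0+\Z$ in the real interval $(0,p\alpha)$. At most $g$ of them lie in $(0,g]$, and a further one requires $pu_0\in I(p\alpha)$. This proves the claim.

Now $g\le p\|\alpha\|+\|p\alpha\|$, and $p\alpha$ has order $n$. So Lemma \ref{lem:fibre}(b) gives $\Pr(u_0\in I(\alpha))\le\nu_n(p+1)/(p-1)$. The same bound holds for $u_2$, whence
\[ 1-\delta\le2\nu_n\,\frac{p+1}{p-1}. \]
For $p\ge7$ we use $\nu_n\le3/10$. For $p=5$, the order $n$ is $3$-smooth and $\nu_n\le4/15$. Both give $1-\delta\le4/5$.

Next suppose $p^2\mid N$. At a proper point, $[u_0\in I(\alpha)]=\|\alpha\|\pm(\psi(u_0)+\psi(u_1))$, with a sign depending only on $\alpha$. So \eqref{eq:arcs}, Lemma \ref{lem:fibre}(a) and \eqref{eq:dist} give, with $q=p$,
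\begin{equation}\label{eq:full}
1-\delta\le2\nu_n+\frac{L(qu_0,qu_1)+L(qu_2,qu_3)}q.
\end{equation}
If $p\ge5$, each $pu_i$ has order divisible by $p$, so each $L$ is at most $3/5$ by Lemma \ref{lem:nu}. For $p\ge7$ this gives $1-\delta\le\frac35+\frac6{35}<\frac45$. For $p=5$ and $n\ne5$ it gives $1-\delta\le\frac8{15}+\frac6{25}<\frac45$. For $p=n=5$, both terms $L$ vanish and $1-\delta\le\frac35$.

Finally let $p=3$. Up to order, $S$ is generated by $(1,-1,-1,1)/3$, so a second angle $\alpha'=u_0+u_2$ is fixed. If $\|\alpha\|\le1/3$, each alternative in \eqref{eq:arcs} holds for at most one point of $u+S$, so $h\ge1$. Thus $\delta\ge(1-P_n)/3$, which is at least $1/5$ unless $n\in\{8,12\}$, by Lemma \ref{lem:P}. The same applies to $\alpha'$. We may therefore assume that both angles have order $8$ or $12$, so that each of $\|\alpha\|\le1/8$ and $\|\alpha'\|\le1/8$ has probability $1/2$. The product of sines in \eqref{eq:sines} is
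\[ \sin\pi u_0\,\sin\pi(u_0-\alpha)\,\sin\pi(u_0-\alpha')\,\sin\pi(u_0-\alpha-\alpha'). \]
When both inequalities hold, it is positive for $u_0$ outside an arc of length $1/4$, and so $h\ge2$. Hence $h\ge[\|\alpha\|\le1/8]+[\|\alpha'\|\le1/8]$ always, and $\delta\ge1/3$.

\subsubsection*{Case 4: $p$ is odd, and all coordinates and angles move}
As just seen, this cannot happen for $p=3$. By Lemma \ref{lem:area} and \eqref{eq:dist},
\begin{equation}\label{eq:total}
\sum_{t\in S}\ar(u+t)=\frac{p^2-1}{6p}+\frac{\ar(pu)}p\ge\frac{p^2-1}{6p}.
\end{equation}
So $h\ge1$. For $p\ge7$ the total exceeds $1$, so $h\ge2$, and Lemma \ref{lem:ratio} gives $h\ge(p^2-1)/(4p)>(p-1)/4$. By \eqref{eq:h} and \eqref{eq:eleven}, we are done unless $p\in\{5,7\}$ and $p\,\|\,N$.

If $pu$ is hyperbolic, then all points of $u+S$ are proper and $\sum_{t\in S}f(u+t)=f(pu)=0$. The number of spherical points in the coset is then even, so $h$ is odd. Therefore $h\ge2$ implies $h-[pu\text{ is hyperbolic}]\ge2$. This gives $\delta\ge1/3$ for $p=7$, and $\delta\ge\frac12\Pr(h\ge2)$ for $p=5$.

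It remains to show that $\Pr(h=1)\le1/2$ when $p=5$. Four nonzero residues modulo $5$ with sum zero, no two of them opposite, are proportional to $(1,1,1,2)$ up to order. So we may assume that the differences of $u_0,u_1,u_2$ vanish on $S$; they then have $3$-smooth orders. If $h=1$, then by \eqref{eq:total} the coset contains a point $(1/2+v_i)_i$ with $\sum v_i=0$ and all $|v_i|\le1/10$. We choose an element $y$ of $3$-smooth order for which $h=1$ implies $\|y\|\le1/5$, letting conjugation act through odd $k$.
\begin{itemize}
\item If one of the three differences has order other than $1$ or $6$, let $y$ be that difference.
\item If all three differences vanish, let $y=5u_0+1/2$. When $h=1$, we have $v_3=-3v_0$, so $\|y\|=|5v_0|\le1/6$.
\item Otherwise we may assume that $u_0-u_2$ has order $6$, and we let $y=5u_0$. When $h=1$, we have $|v_0-v_2|=1/6$, so $1/15\le|v_0|\le1/10$ and $\|y\|=\|1/2+5v_0\|\le1/6$.
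\end{itemize}
In the last two cases $6y\ne0$, because $30u\ne0$. So in every case the order $n$ of $y$ is not $1$ or $6$. Now $\Pr(\|y\|\le1/5)$ is $0$ for $n=2,3$ and is $1/3$ for $n=9,18$. By Lemma \ref{lem:fibre}(a) with $q=2$ or $q=9$, it is at most $1/2$ if $4\mid n$ and at most $4/9$ if $27\mid n$. Hence $\Pr(h=1)\le1/2$ and $\delta\ge1/4$.

\subsubsection*{Case 5: $p=2$ and all coordinates move}
Now every $u_i$ has order divisible by $16$, and Lemma \ref{lem:fibre}(a) applies with $q=4$. Up to order, $S_4$ is generated by $(1,-1,1,-1)/4$ or by $(1,1,1,1)/4$. In the first case, $u_0+u_1$ vanishes on $S_4$, and the proof of \eqref{eq:full} works with $q=4$. It gives $1-\delta\le\frac8{15}+\frac14<\frac45$.

In the second case we sum Lemma \ref{lem:area} over $u+S_4$. By \eqref{eq:dist}, each coordinate contributes at least $5/8$, and each angle subtracts $1/2+B(2\alpha_j)\le3/4$. The total area is thus at least $\frac52-\frac94>0$. So every coset contains a hyperbolic point, and $\delta\ge1/4$.
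\end{proof}

\begin{proof}[Proof of Theorem A]
If $c=\infty$, then $\adim(a,b,c)=d$. Otherwise $u(a,b,c)$ is hyperbolic, so Lemma \ref{lem:adim} and Theorem \ref{thm:gap} give $\adim(a,b,c)\ge d/5$. For $(2,3,11)$ we have $E=\Q(\lambda_{11})$, and exactly one of the five conjugates of $\beta=\lambda_{11}-1$ is positive.
\end{proof}

Combining Theorem A with Lemma \ref{lem:mult} gives the following form of finiteness.

\begin{cor}\label{cor:m}
If $\adim(a,b,c)\le r$, then $\phi(m)\le\phi(2m)\le80r$.
\end{cor}

\section{Algorithms}

We now prove the first half of Theorem B. The method of \cite{NV} tests the conjugates of a triple one at a time, at a cost of $O(m\log^2m)$. We replace it by a sum over the squarefree divisors of $2m$. Let $\omega(m)$ be the number of primes dividing $m$.

\begin{prop}\label{prop:compute}
Given a hyperbolic triple and the factorization of $m$, one can compute $\adim(a,b,c)$ in $O(2^{\omega(m)}\log^2 2m)$ bit operations.
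\end{prop}

\begin{proof}
Lemma \ref{lem:mult} yields $d$, which is the answer if $c=\infty$. Otherwise let $u=u(a,b,c)$ and $M=2m$. By Lemma \ref{lem:adim}, it is enough to compute
\[ 1-\delta(u)=\Av f(u)^2=\frac1{\phi(M)}\sum_{e\mid M}\mu(e)\sum_{i,j=0}^3\ \sum_{k\bmod M/e}\psi(keu_i)\psi(keu_j). \]
Write $eu_i=h_i/n_i$ in lowest terms, and put $g=\gcd(n_i,n_j)$. Given the class of $k$ modulo $g$, its classes modulo $n_i$ and $n_j$ are independent, and by \eqref{eq:dist} the mean of $\psi(kh_i/n_i)$ is $(g/n_i)\psi(kh_i/g)$. So the innermost sum equals
\[ \frac Me\cdot\frac g{n_in_j}\,s(h_i\bar h_j,g),\qquad\text{where}\quad s(h,g)=\sum_{k\bmod g}\psi(k/g)\psi(hk/g) \]
is the Dedekind sum and the bar denotes the least positive inverse modulo $g$.

We have $s(h,1)=0$. If $0<h<g$ are coprime and $h/g=[0;q_1,\dots,q_l]$ with $l$ odd, then the formula of Barkan, Hickerson and Knuth \cite{Hickerson} states that
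\[ 12\,s(h,g)=\frac{h+\bar h}g+q_1-q_2+\dots+q_l-3. \]
The Euclidean algorithm therefore evaluates each innermost sum in $O(\log^2M)$ bit operations. There are $O(2^{\omega(m)})$ of these sums. They lie in $(4M^2)^{-1}\Z$, so they can be added exactly using integers of $O(\log M)$ bits.
\end{proof}

The following estimate serves both for the running time and for counting.

\begin{lem}\label{lem:tauber}
Let $w\ge0$ be multiplicative with $w(p^e)\le(e+1)^{O(1)}$. Suppose that $w(p)=\kappa\in\Z_{\ge1}$ for all large primes $p$. Then
\[ \sum_{\phi(n)\le X}w(n)\sim\frac{C_w}{(\kappa-1)!}X\log^{\kappa-1}X,\qquad
C_w=\prod_p\Bigl(1-\frac1p\Bigr)^\kappa\sum_{e\ge0}\frac{w(p^e)}{\phi(p^e)}. \]
\end{lem}

\begin{proof}
We have $|(p-1)^{-s}-p^{-s}|\le|s|(p-1)^{-\operatorname{Re}s-1}$ for $\operatorname{Re}s>0$. Comparing Euler products gives $\sum_nw(n)\phi(n)^{-s}=\zeta(s)^\kappa G(s)$, where $G$ is holomorphic for $\operatorname{Re}s>1/2$ and $G(1)=C_w>0$. This Dirichlet series has nonnegative coefficients and converges for $\operatorname{Re}s>1$. It extends holomorphically to $\operatorname{Re}s\ge1$ except for a pole at $1$ with leading term $C_w(s-1)^{-\kappa}$. For such a series, the stated asymptotic is Delange's Tauberian theorem \cite{Delange}.
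\end{proof}

From now on we encode an entry $\infty$ as $1$, which does not change $m$. The number $t(m)$ of ordered triples of positive integers with least common multiple $m$ is multiplicative, with $t(p^e)=(e+1)^3-e^3$. In particular $t(p)=7$.

\begin{thm}\label{thm:alg}
The following algorithm lists $\calT(1),\dots,\calT(r)$ in $O(r\log^{15}r)$ bit operations.
\begin{enumerate}
\item By a sieve, find and factor all $m$ with $\phi(m)\le80r$.
\item For each such $m$, form the $t(m)$ triples with least common multiple $m$. Keep those that encode a hyperbolic triple $a\le b\le c$.
\item Compute their arithmetic dimensions by Proposition \textup{\ref{prop:compute}}.
\item Output the triples of dimension at most $r$, sorted by dimension.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{cor:m} shows that no triple is missed. Since $m/\phi(m)\le\omega(m)+1\le\log_2 2m$, the sieve has length $O(r\log r)$, and step 1 costs $O(r\log^5r)$. Each triple is formed in $O(\log^2r)$ bit operations. So steps 2 and 3 cost
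\[ O\Bigl(\log^2r\sum_{\phi(m)\le80r}t(m)2^{\omega(m)}\Bigr)=O(r\log^{15}r), \]
by Lemma \ref{lem:tauber} with $\kappa=14$. By the same lemma with $\kappa=7$, step 4 sorts $O(r\log^6r)$ triples, which costs $O(r\log^8r)$.
\end{proof}

\section{Number of $r$-arithmetic triples}

\subsection{The average order}
We complete the proof of Theorem B. That a typical rational triangle has about two thirds of its conjugates hyperbolic is an instance of the equidistribution used in \cite{McMullen}. Theorem A allows us to discard the atypical triples.

\begin{proof}[Proof of Theorem B]
By Theorem \ref{thm:alg}, only the asymptotic formula remains. Let $z\ge3$ be an integer. Call an ordered triple of positive integers \defi{$z$-generic} if there are primes $p_0,p_1,p_2,p_3>z$ such that $p_0$ divides all three entries and, for $j=1,2,3$, the prime $p_j$ divides the $j$th entry and no other. Such a triple has distinct entries and is hyperbolic once sorted.

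For each $j\in\{0,1,2,3\}$, the number of triples with least common multiple $m$ that admit no $p_j$ is a multiplicative function of $m$, equal to $6$ at primes $p>z$. By Lemma \ref{lem:tauber}, only $O_z(r\log^5r)$ triples with $\phi(m)\le80r$ fail to be $z$-generic. By Corollary \ref{cor:m}, we may therefore ignore the triples that are not $z$-generic.

Fix a nontrivial character of $\T$, and write its value at $u(a,b,c)$ as $e^{2\pi ix}$. Then $2x\equiv l_1/a+l_2/b+l_3/c\pmod 1$ for fixed integers $l_j$, not all zero. If $z>\max|l_j|$ and the triple is $z$-generic, the order $n$ of $x$ is divisible by some $p_j$. The average of the character over the conjugates is $\mu(n)/\phi(n)$, which has absolute value at most $1/z$. By Weyl's criterion, the conjugates equidistribute in $\T$ as $z\to\infty$, uniformly over $z$-generic triples.

The spherical points form two simplices of measure $1/6$ each, and the improper points have measure zero. So, given $\varepsilon>0$, we can choose $z$ such that $|\delta(u(a,b,c))-2/3|<\varepsilon$ for all $z$-generic triples. For these, Lemmas \ref{lem:mult} and \ref{lem:adim} give
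\[ \adim(a,b,c)=\bigl(\tfrac13+O(\varepsilon)\bigr)\,\phi(N(a,b,c)). \]

Let $w(N)$ be the number of ordered triples with $N(a,b,c)=N$. This function is multiplicative and agrees with $t$ at odd integers. We apply Lemma \ref{lem:tauber} with $\kappa=7$ and $X=(3+O(\varepsilon))r$, divide by the $6$ orderings, and let $\varepsilon\to0$. The result is
\[ \sum_{j\le r}\#\calT(j)\sim\frac16\cdot\frac{C_w}{720}\cdot3r\log^6r. \]

It remains to find $C_w$. For an odd prime $p$ and $x=1/p$, we have
\[ \sum_{e\ge0}\frac{t(p^e)}{\phi(p^e)}=1+\frac1{1-x}\Bigl(\frac{1+4x+x^2}{(1-x)^3}-1\Bigr)=\frac{1+3x+4x^2-3x^3+x^4}{(1-x)^4}. \]
Among the triples of $2$-adic valuations with maximum $e\ge1$, there are $3e$ where the maximum occurs exactly twice, and $3e^2+1$ others. So
\[ \sum_{e\ge0}\frac{w(2^e)}{\phi(2^e)}=1+\sum_{e\ge1}\Bigl(\frac{3e}{2^{e-1}}+\frac{3e^2+1}{2^e}\Bigr)=32. \]
The factor of $C_w$ at $2$ is thus $32/2^7=1/4$, which gives the stated value of $C$.
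\end{proof}

\begin{rmk}\label{rmk:single}
We have $\adim(a,\infty,\infty)=\phi(2a)/2$, and at least half of the solutions of $\phi(n)=2r$ are even. Hence $\#\calT(r)\ge\frac12\#\phi^{-1}(2r)$. Erd\H{o}s conjectured that for every $\varepsilon>0$ there are infinitely many $v$ with $\#\phi^{-1}(v)>v^{1-\varepsilon}$, and a proof is given in the recent preprint \cite{Totient}. Granting that result, which we use nowhere else, no algorithm can list even the single set $\calT(r)$ in time $O(r^{1-\varepsilon})$.
\end{rmk}

\subsection{Odd dimensions}
Almost all of the triples just counted have even dimension, for the following reason.

\begin{prop}\label{prop:parity}
If at least seven odd primes divide $m$, then $\adim(a,b,c)$ is even.
\end{prop}

\begin{proof}
The group $(\Z/m\Z)^\times$ surjects onto $(\Z/2\Z)^7$, and its subgroup fixing $\lambda_a,\lambda_b,\lambda_c$ has order at most $8$. Hence $\Gamma=\Gal(E/\Q)$ surjects onto $(\Z/2\Z)^4$. In particular $d$ is even, which settles the case $c=\infty$.

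In a cyclotomic field, the decomposition group of a rational prime has at most three generators: two for inertia, and a Frobenius element. Its image in $(\Z/2\Z)^4$ is therefore a proper subgroup. So every rational prime lies below an even number of primes of $E$.

Now let $c$ be finite. One of $a,b,c$ is divisible by two distinct odd primes $p,q$, so $\lambda_{pq}\in E$. Thus $K=E(\zeta_{pq})$ is a totally imaginary quadratic extension of $E$. Since $K=E(\zeta_p)=E(\zeta_q)$, it is unramified at every finite place.

By Hilbert reciprocity, the places of $E$ at which $\beta$ is not a local norm from $K$ are even in number. The real ones are the $d-\adim(a,b,c)$ places where $\beta<0$. The finite ones are the primes that are inert in $K$ and divide $\beta$ to an odd power.

The set of these primes is stable under $\Gamma$. Indeed, $K/\Q$ is Galois, and by Lemma \ref{lem:adim} the element $\beta$ is a product of factors $1-\zeta$ with $\zeta\ne1$ a root of unity, each of which differs from its conjugates by units. By the second paragraph, this set has even size. So $d-\adim(a,b,c)$ is even, and hence so is $\adim(a,b,c)$.
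\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $\adim(a,b,c)\le r$ is odd. By Proposition \ref{prop:parity}, at most six odd primes divide $m$. So $m\le8\phi(m)\le X$, where $X=640r$, by Corollary \ref{cor:m}. We bound the sum of $t(m)$ over these $m$.

Write $m=m_1m_2$, where $m_1$ is the product of the odd primes dividing $m$ exactly once. Then $t(m)\le7^6t(m_2)$. The odd part of $m_2$ is squarefull, so the sum of $t(m_2)m_2^{-2/3}$ over all possible $m_2$ converges, by its Euler product. The terms with $m_2>\sqrt X$ therefore contribute
\[ O\Bigl(X\sum_{m_2>\sqrt X}\frac{t(m_2)}{m_2}\Bigr)=O(X^{5/6}). \]
By a theorem of Landau \cite[Theorem 437]{HW}, the number of integers up to $Y$ that are products of at most six primes is $O(Y(\log\log Y)^5/\log Y)$. Taking $Y=X/m_2$, we see that the terms with $m_2\le\sqrt X$ contribute $O(X(\log\log X)^5/\log X)$. This proves the bound. As it is $o(r)$, only $o(r)$ odd integers $j\le r$ have $\calT(j)\ne\emptyset$.
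\end{proof}

\end{document}
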